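\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{\mathsf{dg}}

\title{A Short Proof of the Regret Bound \\ for Alternating Mirror Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Wibisono, Tao, and Piliouras that alternating mirror descent has $O(K^{-2/3})$ average regret after $K$ iterations in constrained bilinear zero-sum games. We apply Taylor's theorem at each end of a single mirror step and average the two equations. The remainders have opposite signs and nearly cancel, and the other terms telescope. The proof needs neither a modified energy function nor an integral formula for the asymmetry of the Bregman divergence. It holds for every step size, improves the constant in the original bound from $4/3$ to $1/2$, and extends to regularizers whose dual functions have only a uniformly continuous Hessian.
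\end{abstract}

\section{Introduction}

A basic way to solve a two-player zero-sum game is to let each player run a learning algorithm and then average the strategies they play. The quality of the average is governed by the regret of the players, which depends on the order of their moves. When both run mirror descent~\cite{NY83} and move \emph{simultaneously}, the classical bound on the regret after $K$ iterations is $O(K^{1/2})$~\cite{CL06}. When they \emph{alternate}, better bounds are available. Bailey, Gidel, and Piliouras~\cite{BGP20} proved that unconstrained alternating gradient descent has bounded regret against each fixed strategy. For constrained games, Wibisono, Tao, and Piliouras~\cite[Theorem~3.2]{WTP22} proved that alternating mirror descent has regret $O(K^{1/3})$ if the dual functions of the regularizers have bounded third derivatives.

The proof in~\cite{WTP22} views the algorithm as a discretization of a flow that conserves an energy. It expresses the regret through a \emph{modified energy}, and identifies each increment of the modified energy with a \emph{Bregman commutator}, the antisymmetric part of a Bregman divergence. It then bounds the commutator by deriving a representation as a double integral of the third derivative~\cite[Lemma~A.2]{WTP22}. Under stronger smoothness assumptions, modified energies of higher order give regret $O(K^{1/5})$~\cite{KWW24} and even $O(\log K)$~\cite{NK26}. For Euclidean projections onto simplices, a separate energy argument gives an $O(K^{-1})$ duality gap~\cite{NIKD26}.

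Another line of work, begun by Cevher et al.~\cite{CCK23}, considers one player facing arbitrary losses. The optimal rates in that setting are now known, and are attained by modified algorithms~\cite{TZ26,Zha26}. The work closest to ours is by Hait, Li, Luo, and Zhang~\cite[Theorems~3 and~10]{HLLZ25}, who observed that the $O(K^{1/3})$ bound holds for each player separately. Theirs is the simplest earlier argument we know. It avoids the modified energy: it decomposes the regret into differences of primal Bregman divergences and transfers these to the dual space. For the decisive estimate, it invokes the commutator lemma of~\cite{WTP22}.

In this paper, we replace the decomposition, the transfer, and the commutator lemma by one calculation with a function of one variable (Lemma~\ref{Lem:Step}). The function is the divergence from a fixed strategy to the next iterate, viewed as a function of the step size. Its slopes at the two ends of the step are, up to sign, the two regret terms that alternation averages. Hence two Taylor expansions give the telescoping term and the error term at once. Summing over the iterations proves the theorem of~\cite{WTP22} with a smaller constant (Theorem~\ref{Thm:Main}).

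The ingredients are familiar. We take the separate treatment of the players from~\cite{CCK23,HLLZ25}. Our potential is the usual one for mirror descent, whose dual form is known as the Fenchel coupling~\cite{MS16}. Expanding a potential at the start of a step is the textbook route to $O(K^{1/2})$ regret~\cite[Chapter~2]{CL06}, and interpolating the dual iterates linearly is the device of~\cite{KM14}. The cancellation we use is the one that the commutator of~\cite{WTP22} measures. Our contribution is the direct route to it.

\section{Preliminaries}

Let $\P \subset \R^m$ and $\Q \subset \R^n$ be nonempty compact convex sets, and let $A \in \R^{m \times n}$. We consider the game $\min_{p \in \P} \max_{q \in \Q} p^\top A q$. Its \emph{duality gap}
\[
\dg(p,q) = \max_{\tilde q \in \Q} p^\top A \tilde q - \min_{\tilde p \in \P} \tilde p^\top A q
\]
is nonnegative and vanishes exactly at the Nash equilibria.

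\paragraph{Mirror descent set-up.}
As in~\cite{WTP22}, the players have \emph{Legendre} regularizers $\phi \colon \P \to \R$ and $\psi \colon \Q \to \R$. These are closed, strictly convex functions that are differentiable in the interior, with gradients that blow up at the boundary. The \emph{Bregman divergence} and the \emph{dual function} of $\phi$ are
\begin{align}
D_\phi(p,\tilde p) &= \phi(p) - \phi(\tilde p) - \langle \nabla \phi(\tilde p), p - \tilde p \rangle, \label{Eq:Bregman} \\
\phi^*(x) &= \max_{p \in \P} \, \{ \langle p,x \rangle - \phi(p) \}, \qquad x \in \R^m. \label{Eq:Dual}
\end{align}
We use the standard facts that $\phi^*$ is differentiable, that $\nabla\phi^*(x)$ is the unique maximizer in~\eqref{Eq:Dual} and lies in the interior, and that $\tilde p = \nabla\phi^*(x)$ if and only if $x = \nabla\phi(\tilde p)$~\cite[Theorems~23.5 and~26.5]{Roc70}.\footnote{If $\P$ has empty interior, as the simplex does, then interior and boundary are relative to its affine hull. In that case $\nabla\phi$ is defined up to a vector orthogonal to $\P-\P$, and the choice affects neither $D_\phi$ nor the values of the derivatives of $\phi^*$.} Substituting $\tilde p = \nabla\phi^*(x)$ in~\eqref{Eq:Bregman} gives
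\begin{equation}\label{Eq:Coupling}
D_\phi(p,\nabla\phi^*(x)) = \phi(p) + \phi^*(x) - \langle p,x \rangle.
\end{equation}
The same notation and facts apply to $\psi$.

\paragraph{Norms and smoothness.}
Fix any norms on $\R^m$ and $\R^n$, and let $\alpha$ bound the operator norms of $A$ and $A^\top$:
\begin{equation}\label{Eq:Alpha}
\|Aq\| \le \alpha \|q\|, \qquad \|A^\top p\| \le \alpha \|p\|.
\end{equation}
For Euclidean norms we take $\alpha = \alpha_{\max}$, the largest singular value of $A$. A function $f$ is \emph{$M$-smooth of order $3$} if it is three times differentiable and $|\nabla^3 f(x)[v,v,v]| \le M\|v\|^3$ for all $x$ and $v$.

\section{Algorithm: Alternating Mirror Descent}

Given interior points $p_0 \in \P$, $q_0 \in \Q$ and a step size $\eta > 0$, \textbf{alternating mirror descent} is the iteration
\begin{equation}\label{Eq:AMD}
\begin{aligned}
p_{k+1} &= \arg\min_{p \in \P} \big\{ p^\top A q_k + \tfrac1\eta D_\phi(p,p_k) \big\}, \\
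q_{k+1} &= \arg\min_{q \in \Q} \big\{ -p_{k+1}^\top A q + \tfrac1\eta D_\psi(q,q_k) \big\}.
\end{aligned}
\end{equation}

\paragraph{Regret definition.}
Each strategy of the opponent is met twice, once before and once after the player's own update. Following~\cite{WTP22}, we average the two encounters:
\begin{align*}
R_{1,K}(p) &= \sum_{k=0}^{K-1} \Big\langle \frac{p_k+p_{k+1}}{2} - p, \; A q_k \Big\rangle, \\
R_{2,K}(q) &= \sum_{k=0}^{K-1} \Big\langle \frac{q_k+q_{k+1}}{2} - q, \; -A^\top p_{k+1} \Big\rangle.
\end{align*}
The \textbf{total regret} is $R_K = \max_{p \in \P} R_{1,K}(p) + \max_{q \in \Q} R_{2,K}(q)$.

\paragraph{Bound on regret.}
The following is~\cite[Theorem~3.2]{WTP22}, with $1/2$ in place of $4/3$ and with the divergences bounded only from the initial points. We prove it in Section~\ref{Sec:Step}, and compare the two sets of hypotheses in Section~\ref{Sec:Hyp}.

\begin{theorem}\label{Thm:Main}
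Suppose that $D_\phi(p,p_0)$, $D_\psi(q,q_0)$, $\|p\|$, and $\|q\|$ are at most $M$ for all $p \in \P$ and $q \in \Q$, and that $\phi^*$ and $\psi^*$ are $M$-smooth of order $3$. Then for every $\eta > 0$ and $K \ge 1$, the iterates~\eqref{Eq:AMD} satisfy
\[
R_K \le \frac{2M}{\eta} + \frac{\alpha^3 M^4}{2} \, \eta^2 K.
\]
In particular, $\eta = \Theta(K^{-1/3})$ gives $R_K = O(K^{1/3})$.
\end{theorem}

The convergence rate of~\cite[Corollary~3.3]{WTP22} follows; see Section~\ref{Sec:GapProof} for the proof.

\begin{corollary}\label{Cor:Gap}
Let $\bar p_K = \frac1K \sum_{k=0}^{K-1} p_{k+1}$ and $\bar q_K = \frac1K \sum_{k=0}^{K-1} q_k$. In the setting of Theorem~\ref{Thm:Main}, the choice $\eta = \Theta(K^{-1/3})$ gives $\dg(\bar p_K,\bar q_K) = O(K^{-2/3})$.
\end{corollary}

\section{Taylor Expansion of a Mirror Step}
\label{Sec:Step}

In this section we analyze one step of one player against an arbitrary loss vector $\ell$, and then sum over the steps.

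\subsection{Bound under Third-Order Smoothness}

\begin{lemma}\label{Lem:Step}
Suppose $\phi^*$ is $M$-smooth of order $3$. Let $p_k$ be an interior point of $\P$, let $\ell \in \R^m$, and let $p_{k+1}$ minimize $\langle \cdot\,,\ell \rangle + \frac1\eta D_\phi(\cdot\,,p_k)$ over $\P$. Then for every $p \in \P$,
\[
\Big\langle \frac{p_k+p_{k+1}}{2} - p, \, \ell \Big\rangle
\le \frac{D_\phi(p,p_k) - D_\phi(p,p_{k+1})}{\eta} + \frac{M}{4} \, \eta^2 \|\ell\|^3.
\]
\end{lemma}

\begin{proof}
Let $x = \nabla\phi(p_k)$. The point $p_{k+1}$ maximizes $\langle \cdot\,, x-\eta\ell \rangle - \phi$, so $p_{k+1} = \nabla\phi^*(x-\eta\ell)$. By~\eqref{Eq:Coupling}, the function
\[
h(t) = \phi(p) + \phi^*(x-t\ell) - \langle p, x-t\ell \rangle
\]
has $h(0) = D_\phi(p,p_k)$ and $h(\eta) = D_\phi(p,p_{k+1})$. Its slopes at these points are $h'(0) = \langle p-p_k,\ell \rangle$ and $h'(\eta) = \langle p-p_{k+1},\ell \rangle$. Taylor's theorem, applied at $0$ and at $\eta$, therefore gives $a,b \in [0,\eta]$ with
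\begin{subequations}\label{Eq:Taylor}
\begin{align}
\langle p_k - p, \ell \rangle &= \frac{h(0)-h(\eta)}{\eta} + \frac{\eta}{2} \, h''(a), \label{Eq:Before} \\
\langle p_{k+1} - p, \ell \rangle &= \frac{h(0)-h(\eta)}{\eta} - \frac{\eta}{2} \, h''(b). \label{Eq:After}
\end{align}
\end{subequations}
Since $|h'''(t)| = |\nabla^3\phi^*(x-t\ell)[\ell,\ell,\ell]| \le M\|\ell\|^3$, we have $h''(a)-h''(b) \le \eta M\|\ell\|^3$. Averaging the two equations proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Apply Lemma~\ref{Lem:Step} with $\ell = Aq_k$, which has norm at most $\alpha M$, and sum over $k$. Since $D_\phi(p,p_0) \le M$ and $D_\phi(p,p_K) \ge 0$,
\[
R_{1,K}(p) \le \frac{M}{\eta} + \frac{\alpha^3 M^4}{4} \, \eta^2 K \qquad \text{for all } p \in \P.
\]
The lemma for $\psi$, with $\ell = -A^\top p_{k+1}$, gives the same bound on $R_{2,K}(q)$. Add the two bounds.
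\end{proof}

\subsection{Bound under Continuity of the Hessian}

The third derivative served only to compare $h''(a)$ with $h''(b)$, so the proof gives more.

\begin{corollary}\label{Cor:Modulus}
In Theorem~\ref{Thm:Main}, replace third-order smoothness by the assumption that each $f \in \{\phi^*,\psi^*\}$ is twice differentiable and satisfies
\[
\big| v^\top \big(\nabla^2 f(x) - \nabla^2 f(x')\big) v \big| \le \omega(\|x-x'\|) \, \|v\|^2 \qquad \text{for all } x,x',v,
\]
where $\omega$ is nondecreasing. Then
\[
R_K \le \frac{2M}{\eta} + \frac{\alpha^2 M^2}{2} \, \omega(\alpha M \eta) \, \eta K.
\]
\end{corollary}

\begin{proof}
Use $h''(a)-h''(b) \le \omega(\eta\|\ell\|)\|\ell\|^2$ when averaging~\eqref{Eq:Taylor}, and sum as before.
\end{proof}

If $\omega(r) = Lr^\nu$ with $0 < \nu \le 1$, then $\eta = K^{-1/(2+\nu)}$ gives $R_K = O(K^{1/(2+\nu)})$. If we only know that $\omega(r) \to 0$ as $r \to 0$, then $\eta = cK^{-1/2}$ gives $R_K \le (2M/c+o(1))K^{1/2}$ for every fixed $c>0$. Thus the bound, optimized over $\eta$, is $o(K^{1/2})$ whenever the two Hessians are uniformly continuous.

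\section{Discussion}

In this paper we derived the regret bound for alternating mirror descent from the two equations~\eqref{Eq:Taylor}. Since $h'' \ge 0$, they also explain the three rates compared in~\cite{WTP22}. Simultaneous play is charged before the update, so by~\eqref{Eq:Before} it pays a curvature term of order $\eta$ per step. Proximal play is charged after the update, so by~\eqref{Eq:After} it gains such a term and has bounded regret. Alternating play is charged the average, and pays only for the change in curvature within a step. For unconstrained gradient descent $h''$ is constant, and the same calculation gives the bounded regret of~\cite{BGP20}.

The quantity $\frac{\eta^2}{4}(h''(a)-h''(b))$ is the error of the trapezoidal rule for $\int_0^\eta h'$. The sharp estimate for that rule has constant $1/12$ where we have $1/4$. This estimate is the content of~\cite[Lemma~A.2]{WTP22}, and it is also used in nonconvex optimization~\cite{MT22}. We can do without it because estimating the players separately saves a factor of $8$.

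The exponent $1/3$ cannot be improved by an argument that treats the losses as arbitrary, since exponential weights with a fixed step size can be forced to incur alternating regret $\Omega(K^{1/3})$~\cite[Section~5]{HLLZ25}. The faster rates of~\cite{KWW24,NK26} use both the interaction between the players and bounds on more derivatives, and we do not reprove them. It would be interesting to know whether they also have proofs that avoid modified energies.

\appendix

\section{Details for the Regret Bound}

\subsection{Proof of Corollary~\ref{Cor:Gap}}
\label{Sec:GapProof}

\begin{proof}
We repeat the calculation of~\cite[Lemma~3.1]{WTP22}. The $k$-th terms of $R_{1,K}(p)$ and $R_{2,K}(q)$ add up to
\[
p_{k+1}^\top A q - p^\top A q_k + \tfrac12 \big( p_k^\top A q_k - p_{k+1}^\top A q_{k+1} \big).
\]
Summing over $k$ and maximizing over $(p,q)$ gives
\[
R_K = K \, \dg(\bar p_K,\bar q_K) + \tfrac12 \big( p_0^\top A q_0 - p_K^\top A q_K \big).
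\]
The last term is bounded because $\P$ and $\Q$ are compact. Divide by $K$ and apply Theorem~\ref{Thm:Main}.
\end{proof}

\subsection{Comparison with the Original Hypotheses}
\label{Sec:Hyp}

The wording of~\cite[Theorem~3.2]{WTP22} differs from ours in three places. We check that nothing is lost. None of this is used in the proofs above.

\paragraph{Smoothness.}
The original bounds $\nabla^3\phi^*$ at the points $\nabla\phi(p)$. Every $x \in \R^m$ is such a point, with $p = \nabla\phi^*(x)$, so this is our assumption.

\paragraph{Divergences.}
The original asks that $D_\phi$ and $D_\psi$ be at most $M$ on all pairs of points. This implies our assumption, which is all that the original proof uses; the initial radius is also the quantity used in~\cite{NK26}. The weakening matters. By~\eqref{Eq:Dual} and~\eqref{Eq:Coupling}, for $p,p' \in \P$,
\[
D_\phi(p,\nabla\phi^*(x)) \ge \phi(p) - \phi(p') + \langle p'-p, x \rangle,
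\]
which is unbounded in $x$ if $p' \ne p$. So a bound on all pairs holds only when the domains are single points, whereas our hypotheses hold in Example~\ref{Ex:Entropy} below.

\paragraph{Norms.}
The original allows an arbitrary norm and writes $\alpha_{\max}$ where we write $\alpha$. Its proof uses $\alpha_{\max}$ as a bound on the operator norm of $(p,q) \mapsto (Aq,-A^\top p)$, which is valid for the Euclidean norm but not for every norm. Whenever it is valid, \eqref{Eq:Alpha} holds with $\alpha = \alpha_{\max}$, and Theorem~\ref{Thm:Main} gives the original bound. For other norms, Theorem~\ref{Thm:Main} gives the bound with the corresponding operator norm. Finally, if the hypothesis on all pairs is kept literally, then $R_K = 0$ by the previous paragraph, so the statement as printed holds for every norm as well.

\begin{example}\label{Ex:Entropy}
Let $\P$ and $\Q$ be probability simplices, with negative entropy regularizers and uniform initial points. Then $D_\phi(p,p_0) \le \log m$ and $\phi^*(x) = \log\sum_i e^{x_i}$. As in~\cite[Example~A.3]{WTP22}, $\nabla^3\phi^*(x)[v,v,v]$ is the third central moment of $v_I$, where the index $I$ has distribution $\nabla\phi^*(x)$. Its absolute value is at most
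\[
2\|v\|_\infty \operatorname{Var}(v_I) \le 2\|v\|_\infty^3 \le 2\|v\|_2^3.
\]
Hence Theorem~\ref{Thm:Main} applies with Euclidean norms and $M = \max\{2,\log m,\log n\}$. If all $|A_{ij}| \le 1$, summing Lemma~\ref{Lem:Step} in the $\ell_\infty$-norm gives
\[
R_K \le \frac{\log(mn)}{\eta} + \eta^2 K.
\]
\end{example}

\end{document}
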